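\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cE{{\cal E}}
\def\cS{{\cal S}}
\def\PW{{\rm PW}}
\def\dist{{\rm dist}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\qed}{\hbox{\rule[-2pt]{3pt}{6pt}}}

\begin{document}

\title{\bf Stability and Lebesgue Constants of Spline \\
and Gaussian Interpolation at Irregular Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider interpolation at a separated sequence of real nodes with
bounded gaps, by splines of degree $N-1$ or by translates of the
Gaussian of variance $N$, as $N\to\infty$.
Convergence to band-limited interpolation is known in $L^p$ for
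equidistant nodes, and in $L^2$ for nodes which generate a Riesz basis
of exponentials.
We settle the problem for irregular nodes and all $1<p<\infty$:
the interpolation operators remain bounded from $\ell^p$ to $L^p$
if and only if the nodes form a complete interpolating sequence for a
Paley--Wiener space with exponent $p$, and then they converge strongly.
Sufficiency follows from a pointwise estimate. Each cardinal function
is the Lagrange function of the nodes multiplied by a factor
which is close to one within distance $o(N)$ of its node and decays
exponentially on the scale $N$.
The same estimate determines the Lebesgue function up to constant factors.
If the nodes differ from a lattice by at most $\delta$ times the spacing,
$0<\delta<1/2$, the Lebesgue constant is $O(N^{2\delta})$,
and this order is attained.
\end{abstract}

\section{Introduction}

Let $X=\{x_j\}_{j\in\Z}$ be a sequence of real numbers such that
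\begin{equation}
0<\Delta_0\le x_{j+1}-x_j\le\Delta<\infty,\quad j\in\Z .
\label{eqn:X}
\end{equation}
This is assumed throughout.
For data $a=(a_j)\in\ell^2$, we consider two ways of choosing a function
$I_Na$ on $\R$ with $(I_Na)(x_j)=a_j$, $j\in\Z$.
In the {\it spline scheme}, $N=2m$ is an even integer and $I_Na$
minimizes $\|u^{(m)}\|_2$ among all interpolants $u$ in the Sobolev
space $H^m(\R)$. It is the usual interpolating spline of degree $N-1$
with simple knots at $X$.
In the {\it Gaussian scheme}, $N\ge1$ is real and $I_Na$ is the
interpolant of the form
$$
\sum_{k\in\Z}c_k\,e^{-(x-x_k)^2/2N},\quad (c_k)\in\ell^2 .
$$
In both schemes, the interpolant of the data $(\delta_{jk})_{k\in\Z}$
is called the {\it cardinal function} and is written $L_j^N$.
We denote by $\|I_N\|_p$ the supremum of $\|I_Na\|_p/\|a\|_p$ over
finitely supported $a\ne0$. The {\it Lebesgue function} and
the {\it Lebesgue constant} are
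$$
\lambda_N(x)=\sum_{j\in\Z}|L^N_j(x)|,\qquad
\Lambda_N=\sup_{x\in\R}\lambda_N(x).
$$

For $1<p<\infty$, let $\PW^p_\sigma$ be the Paley--Wiener space of
functions in $L^p(\R)$ with spectrum in $[-\sigma,\sigma]$.
We say that $X$ is a {\it complete interpolating sequence} for
$\PW^p_\sigma$ if $f\mapsto f|_X$ is an isomorphism of
$\PW^p_\sigma$ onto $\ell^p$.
Lyubarskii and Seip \cite{LS97} proved that a separated real sequence
has this property exactly when the product
$S(z)=\lim_{r\to\infty}\prod_{|x_j|<r}(1-z/x_j)$
(a node at the origin contributes the factor $z$)
converges to an entire function of exponential type $\sigma$ and
$(|S(x)|/\dist(x,X))^p$ satisfies Muckenhoupt's condition $A_p$.
The inverse of the restriction map is then $a\mapsto\sum_ja_j\Phi_j$,
with the {\it Lagrange functions}
\begin{equation}
\Phi_j(z)=\frac{S(z)}{S'(x_j)(z-x_j)},\quad j\in\Z .
\label{eqn:Phi}
\end{equation}

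For equidistant nodes, the limit $N\to\infty$ is classical.
Schoenberg \cite{Sch74} showed that spline interpolants of
band-limited functions converge as the degree grows.
Marsden, Richards and Riemenschneider \cite{MRR75} proved that
$\|I_N\|_p$ is bounded for $1<p<\infty$, and Richards \cite{Ric75}
found the logarithmic growth of $\Lambda_N$.
Riemenschneider and Sivakumar \cite{RS99a,RS99b} obtained
corresponding results for Gaussians.
On a lattice, the cardinal functions are translates of one function
whose Fourier transform is explicit.

For irregular nodes no such formula is available.
At a fixed degree the cardinal splines decay exponentially \cite{dB76}.
Lyubarskii and Madych \cite{LM94} proved that, if $X$ is a complete
interpolating sequence for $\PW^2_\sigma$, then the spline interpolants
of any $f\in\PW^2_\sigma$ converge to $f$ in $L^2$ and uniformly.
Schlumprecht and Sivakumar \cite{SS09} proved the Gaussian version,
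and Ledford \cite{Led13} treated other families of kernels.
These proofs rest on the Riesz basis $\{e^{ix_j\xi}\}$ and are confined
to $p=2$. A complete interpolating sequence for another exponent
need not generate a Riesz basis at all.
To our knowledge, it has remained open whether the theorem of
Lyubarskii and Madych holds in $L^p$, whether its hypothesis is
necessary (even for $p=2$), and how the Lebesgue constants grow for
such nodes.

We answer these three questions for both schemes.
Our starting point is a comparison of $L^N_j$ with $\Phi_j$.
For a class of {\it admissible} sequences (Definition \ref{df:adm}),
which after a dilation contains the complete interpolating sequences
for every exponent, we prove that
\begin{equation}
|L^N_j(x)-\Phi_j(x)|\le C\frac{|x-x_j|}{N}|\Phi_j(x)|,
\qquad
|L^N_j(x)|\le Ce^{-c|x-x_j|/N}|\Phi_j(x)| ,
\label{eqn:main}
\end{equation}
with positive constants independent of $N$, $j$ and $x$
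(Theorem \ref{thm:point}).
This gives the harder implication in the equivalence
$$
\limsup_{N\to\infty}\|I_N\|_p<\infty
\ \Longleftrightarrow\
\mbox{$X$ is complete interpolating for some $\PW^p_\sigma$}
$$
(Theorem \ref{thm:Lp}).
In particular, the two schemes are stable for exactly the same nodes.
It also follows from (\ref{eqn:main}) that $\lambda_N(x)$ is comparable
to the sum of $|\Phi_j(x)|$ over the nodes within distance $N$ of $x$
(Theorem \ref{thm:Leb}).
For the perturbed lattices $x_j=\pi(j+\theta_j)$, $|\theta_j|\le\delta$,
we obtain the sharp bound $\Lambda_N\le CN^{2\delta}$ in the
whole range $0<\delta<1/2$ (Theorem \ref{thm:lattice}).
The exponent $2\delta$ is the one which Austin and Trefethen \cite{AT17}
proposed for trigonometric interpolation at perturbed points.

The proof of (\ref{eqn:main}) has two ingredients.
First, we multiply $L^N_j$ by $e^{\zeta x}$ and continue analytically in
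$\zeta$, following the method of Combes and Thomas \cite{CT73}.
This can be done for $|\zeta|$ of order $1/N$, and it controls the
part of $L^N_j$ whose spectrum lies near or beyond the edges of the band.
Second, that part consists of two waves with slowly varying amplitudes.
At any given point, each wave can be matched by a band-limited one,
which Lagrange interpolation reproduces exactly.

Section \ref{sec:pre} collects elementary facts on the two schemes and
introduces admissible sequences.
The comparison (\ref{eqn:main}) is proved in Section \ref{sec:card}.
Section \ref{sec:Lp} deals with stability in $L^p$, and
Section \ref{sec:Leb} with Lebesgue constants.

\section{Preliminaries}\label{sec:pre}
\subsection{Energies of the two schemes}

We write $\widehat f(\xi)=\int f(x)e^{-i\xi x}dx$, $D=-i\,d/dx$ and
$p'=p/(p-1)$. The symbol $\cS_s$ denotes the Schwartz functions with
spectrum in $[-s,s]$.
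Constants $c,C>0$ may depend on $X$, $p$ and $\sigma$, but not on $N$,
$j$ or $x$. We write $A\asymp B$ if $cB\le A\le CB$.

Two standard facts will be used (see \cite{Lev96,You01}).
By the inequalities of Bernstein and Plancherel--P\'olya,
\begin{equation}
\|f\|_\infty+\|f|_X\|_p+\|f'|_X\|_p\le C\|f\|_p,\quad f\in\PW^p_\sigma .
\label{eqn:PP}
\end{equation}
For $d\in\ell^2$, put $\widehat d(\xi)=\sum_kd_ke^{-i\xi x_k}$.
Ingham's inequalities, valid for every separated sequence, give an
integer $R\ge1$ such that
\begin{equation}
\|d\|_2^2\le C\int_{-R}^R|\widehat d|^2d\xi,\qquad
\sup_{t\in\R}\int_t^{t+1}|\widehat d|^2d\xi\le C\|d\|_2^2 .
\label{eqn:Ingham}
\end{equation}

Define
$$
q(\xi)=\left\{\begin{array}{ll}
\xi^{N/2} & \mbox{in the spline scheme},\\
e^{N(\xi^2-1)/4} & \mbox{in the Gaussian scheme},
\end{array}\right.
$$
and put $P=q^2$ and $\cE(f)=\|q(D)f\|_2^2$.
In the spline scheme, let $H^m_X=\{z\in H^m(\R):z|_X=0\}$.
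In the Gaussian scheme, let $g$ be the multiple of $e^{-x^2/2N}$ with
$\widehat g=1/P$. The matrix $G=(g(x_k-x_l))_{k,l}$ is bounded on
$\ell^2$, and
$$
\langle Gd,d\rangle=\frac1{2\pi}\int\frac{|\widehat d|^2}{P}\,d\xi .
$$
The Cauchy--Schwarz inequality gives, for $F\in\cS_s$,
\begin{equation}
\Big|\sum_kF(x_k)\overline{d_k}\Big|
=\Big|\frac1{2\pi}\int\widehat F\,\overline{\widehat d}\,d\xi\Big|
\le\cE(F)^{1/2}\langle Gd,d\rangle^{1/2}.
\label{eqn:CS}
\end{equation}

\begin{lem}\label{lem:basic}
{\rm (i)} In the spline scheme, for $z\in H^m_X$ and $0\le k\le N$,
$$
\int|\xi|^{N-k}|\widehat z|^2d\xi\le\Delta^k\int|\xi|^N|\widehat z|^2d\xi .
$$
{\rm (ii)} In the Gaussian scheme, there is $A\ge1$ independent of
$N\ge1$ such that, for $d\in\ell^2$,
$$
\|d\|_2^2\le CP(R)\langle Gd,d\rangle,\qquad
\frac1{2\pi}\int e^{|\xi|}\frac{|\widehat d|^2}{P}\,d\xi
\le A\langle Gd,d\rangle .
$$
\end{lem}
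\noindent{\it Proof.} \,
(i) Put $M_k=\int|\xi|^k|\widehat z|^2d\xi$.
Wirtinger's inequality on each gap gives $M_0\le\Delta^2M_2$.
H\"older's inequality gives $M_k\le M_0^{1-k/N}M_N^{k/N}$.
The case $k=2$ yields $M_0\le\Delta^NM_N$, and then the general case
yields the assertion.

(ii) The first inequality follows from (\ref{eqn:Ingham}).
In the second, the range $|\xi|\le R$ contributes at most
$e^R\langle Gd,d\rangle$. For an integer $k\ge R$, the range
$k\le|\xi|\le k+1$ contributes at most
$$
Ce^{k}\|d\|_2^2/P(k)\le Ce^{k-(k^2-R^2)/2}\langle Gd,d\rangle ,
$$
and these bounds are summable. \qed
\vskip 0.3cm

By (i), $\cE^{1/2}$ is equivalent to the $H^m$-norm on $H^m_X$.
Since $X$ is separated, $\ell^2$ data have an extension to $H^m$
depending linearly and boundedly on the data. Hence the spline
interpolant exists and is unique. It is characterized by
$\langle D^mI_Na,D^mz\rangle=0$ for all $z\in H^m_X$.
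By (ii), $G$ is invertible, and the Gaussian interpolant is
$\sum_kc_kg(\cdot-x_k)$ with $c=G^{-1}a$. Its energy is
$\langle Gc,c\rangle$.
Thus in both schemes $I_N:\ell^2\to L^2$ is bounded for each $N$, and
\begin{equation}
\cE(I_N(F|_X))\le\cE(F),\quad F\in\cS_s,\quad s>0 .
\label{eqn:min}
\end{equation}
For Gaussians, (\ref{eqn:min}) is (\ref{eqn:CS}) with $d=c$.

\subsection{Admissible sequences}

A dilation of $X$ preserves the spline scheme and multiplies the Gaussian
parameter by a constant. We may therefore normalize the band to $[-1,1]$.

\begin{df}\label{df:adm}
The sequence $X$ is admissible if it is the zero set of an entire
function $S$ with simple zeros for which the following conditions hold.
\begin{itemize}
\item[{\rm (S1)}] $|S(z)|\le C(1+|z|)^2e^{|\im z|}$ for $z\in\C$.
\item[{\rm (S2)}] Every $f\in\PW^2_1$ with $f(x)=O(|x|^{-4})$ on $\R$
satisfies $f(x)=\sum_kf(x_k)\Phi_k(x)$, $x\in\R$, where $\Phi_k$ is
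given by (\ref{eqn:Phi}).
\item[{\rm (S3)}] For every interval $Q=[y,y+\ell)$ with $\ell\ge2\Delta$,
$$
\Big(\int_Q|S|\,dx+\sum_{x_k\in Q}|S'(x_k)|\Big)
\sum_{x_k\in Q}\frac1{|S'(x_k)|}\le C\ell^2 .
$$
\end{itemize}
\end{df}

Given $y\in\R$ and $\ell\ge2\Delta$, we call
$Q_n=[y+(n-\frac12)\ell,\,y+(n+\frac12)\ell)$, $n\in\Z$, the
{\it blocks of length $\ell$ centered at $y$}.
The number of nodes in each block is comparable to $\ell$. Put
$$
\alpha_n=\int_{Q_n}|S|\,dx+\sum_{x_k\in Q_n}|S'(x_k)|,\qquad
\beta_n=\sum_{x_k\in Q_n}\frac1{|S'(x_k)|}.
$$

\begin{lem}\label{lem:blocks}
If $X$ is admissible, then uniformly in $y$, $\ell$, $n$ and $k$,
$$
\alpha_n\beta_k\le C\ell^2(1+|n-k|)^2,\qquad
\beta_n\le C(1+|n-k|)^2\beta_k .
$$
\end{lem}
\noindent{\it Proof.} \,
For the first inequality, apply (S3) to the smallest interval containing
$Q_n$ and $Q_k$. The Cauchy--Schwarz inequality gives
$\alpha_k\beta_k\ge c\ell^2$. Dividing the bound for $\alpha_k\beta_n$
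by this one proves the second. \qed
\vskip 0.3cm

The next lemma is the necessity argument for a Muckenhoupt condition,
as in \cite{LS97}. We include the proof to have the precise form needed.

\begin{lem}\label{lem:CIS}
A complete interpolating sequence for $\PW^p_1$ is admissible.
Moreover, for any system of blocks of length $\ell\ge2\Delta$, the
quantities
$$
A_n=\|S\|_{L^p(Q_n)}+\|S'\|_{\ell^p(X\cap Q_n)},\qquad
B_n=\|1/S'\|_{\ell^{p'}(X\cap Q_n)}
$$
satisfy
\begin{equation}
A_nB_k\le C\ell(1+|n-k|).
\label{eqn:Ap}
\end{equation}
\end{lem}
\noindent{\it Proof.} \,
Let $\Phi_0\in\PW^p_1$ interpolate $(\delta_{0k})_k$, and put
$S(z)=(z-x_0)\Phi_0(z)$. Then (S1) holds.
If $w$ were a zero of $S$ outside $X$, or a multiple zero, then
$S(z)/(z-w)$ would be a nonzero element of $\PW^p_1$ vanishing on $X$.
Thus the zeros are simple and form the set $X$.
The functions (\ref{eqn:Phi}) belong to $\PW^p_1$, and every
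$f\in\PW^p_1$ equals $\sum_kf(x_k)\Phi_k$ in norm, hence uniformly.
This proves (S2).

For $n\ne k$, consider
$$
f(x)=S(x)\sum_{x_l\in Q_k}\frac{|S'(x_l)|^{-p'}}{x-x_l}.
$$
We have $\|f|_X\|_p=B_k^{p'-1}$.
For $x\in Q_n$, all terms of the sum have the same sign, so its modulus
is at least $B_k^{p'}/(\ell(1+|n-k|))$.
At a node of $Q_n$, the derivative $f'$ is $S'$ times this sum.
By (\ref{eqn:PP}),
$$
\frac{A_nB_k^{p'}}{\ell(1+|n-k|)}\le\|f\|_p+\|f'|_X\|_p\le CB_k^{p'-1}.
$$
This is (\ref{eqn:Ap}) for $n\ne k$.
H\"older's inequality gives $A_{n+1}B_{n+1}\ge c\ell$, and therefore
$$
A_nB_n=\frac{(A_nB_{n+1})(A_{n+1}B_n)}{A_{n+1}B_{n+1}}\le C\ell .
$$
Finally, $\alpha_n\le C\ell^{1/p'}A_n$ and $\beta_n\le C\ell^{1/p}B_n$,
which gives (S3). \qed

\section{Cardinal Functions}\label{sec:card}

In this section $X$ is admissible and $N\ge\max\{6,2\Delta\}$.
We fix $j$ and translate the nodes so that $x_j=0$.
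The constant in (S1), which changes under translation, does not enter
the estimates. Using the blocks of length $N$ centered at $0$, put
$$
u=L^N_j,\qquad U=q(D)u,\qquad \mu=\frac{N}{\beta_0|S'(0)|}.
$$

\subsection{A weighted energy estimate}

\begin{prop}\label{prop:energy}
There is $\varepsilon\in(0,1]$, depending only on $X$, such that
with $\eta_0=\varepsilon/N$ the function $e^{\eta_0|x|}u$ is bounded and
\begin{equation}
\|e^{\eta_0|x|}U\|_2\le C\mu N^{-1/2}.
\label{eqn:energy}
\end{equation}
For real $|\eta|\le\eta_0$, we have $e^{\eta x}U=q(D+i\eta)(e^{\eta x}u)$.
\end{prop}
\noindent{\it Proof.} \,
{\it Step 1: an interpolant with small energy.}
Fix $\varphi\in\cS_1$ with $\varphi(0)=1$, and let
$F(x)=\Phi_j(x)\varphi(x/N)$.
By (S1) and the Paley--Wiener--Schwartz theorem, $F\in\cS_{1+1/N}$.
Clearly $F|_X=u|_X$. Lemma \ref{lem:blocks} gives
$$
\|\widehat F'\|_\infty\le\|xF\|_1
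\le\frac{C}{|S'(0)|}\sum_n\frac{\alpha_n}{(1+|n|)^4}
\le\frac{CN^2}{\beta_0|S'(0)|}=CN\mu .
$$
For $|\xi|\le1+1/N$, put $s=N(1-|\xi|)+1\ge0$.
Integration from the nearer end of the support gives
$|\widehat F(\xi)|\le C\mu s$.
Both $(|\xi|+1/N)^N$ and $e^{N(\xi^2-1)/2}$ are at most $e^{2-s/2}$.
Hence
\begin{equation}
\int\Big\{(|\xi|+1/N)^N+e^{N(\xi^2-1)/2}\Big\}|\widehat F|^2d\xi
\le\frac{C\mu^2}{N}\int_0^\infty s^2e^{-s/2}ds\le\frac{C\mu^2}{N}.
\label{eqn:F}
\end{equation}

{\it Step 2: splines.}
Choose $\varepsilon\le1$ with $e^{\varepsilon\Delta}\le3/2$.
For complex $|\zeta|\le\eta_0$ and $v,z\in H^m$, define
$$
b_\zeta(v,z)=\frac1{2\pi}\int(\xi+i\zeta)^N\widehat v\,
\overline{\widehat z}\,d\xi,\qquad
\|v\|_*^2=\frac1{2\pi}\int(|\xi|+\eta_0)^N|\widehat v|^2d\xi .
$$
Then $|b_\zeta(v,z)|\le\|v\|_*\|z\|_*$.
For $z\in H^m_X$, the binomial theorem and Lemma \ref{lem:basic} (i) give
$\|z\|_*^2\le(1+\eta_0\Delta)^N\cE(z)\le\frac32\cE(z)$.
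Since $|(\xi+i\zeta)^N-\xi^N|\le(|\xi|+\eta_0)^N-|\xi|^N$, it follows that
$$
\re b_\zeta(z,z)\ge\tfrac12\cE(z)\ge\tfrac13\|z\|_*^2,\quad z\in H^m_X .
$$
By the Lax--Milgram theorem, there is a unique $v_\zeta\in F+H^m_X$ such
that $b_\zeta(v_\zeta,z)=0$ for all $z\in H^m_X$.
Taking $z=v_\zeta-F$, we obtain $\|v_\zeta\|_*\le4\|F\|_*$.

The form is polynomial in $\zeta$, so $v_\zeta$ is an $H^m$-valued
holomorphic function near the disc $|\zeta|\le\eta_0$.
If $\zeta$ is purely imaginary, then $e^{\zeta x}u\in F+H^m_X$ and
$$
b_\zeta(e^{\zeta x}u,z)=\langle D^mu,D^m(e^{-\zeta x}z)\rangle=0,
\quad z\in H^m_X .
$$
Thus $v_\zeta=e^{\zeta x}u$ for imaginary $\zeta$.
By the identity theorem at each fixed $x$, this holds in the whole disc.
In particular, $e^{\pm\eta_0x}u\in H^m\subset L^\infty$.
For real $|\eta|\le\eta_0$,
$$
\|e^{\eta x}U\|_2=\|(D+i\eta)^mv_\eta\|_2\le4\|F\|_* ,
$$
and (\ref{eqn:energy}) follows from (\ref{eqn:F}).

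{\it Step 3: Gaussians.}
Put $\varepsilon=1/(2eA)$, with $A$ from Lemma \ref{lem:basic} (ii).
The matrix $G_\zeta=(e^{\zeta(x_k-x_l)}g(x_k-x_l))_{k,l}$ is an entire
function of $\zeta$ with values in the bounded operators on $\ell^2$, and
$$
\langle G_\zeta d,d\rangle
=\frac1{2\pi}\int\frac{|\widehat d|^2}{P(\xi+i\zeta)}\,d\xi
=\frac1{2\pi}\int e^{-iN\xi\zeta+N\zeta^2/2}\,
\frac{|\widehat d|^2}{P(\xi)}\,d\xi .
$$
For $|\zeta|\le\eta_0$, the exponential factor differs from $1$ by at most
$e^{\varepsilon(|\xi|+1)}-1\le\varepsilon e^{|\xi|+1}$.
Hence $\re\langle G_\zeta d,d\rangle\ge\frac12\langle Gd,d\rangle$,
and $G_\zeta$ is invertible.

Write $u=\sum_kc_kg(\cdot-x_k)$, and let $d=G_\zeta^{-1}(F|_X)$.
For imaginary $\zeta$ we have $d_k=e^{\zeta x_k}c_k$.
By the identity theorem, this holds for all $|\zeta|\le\eta_0$.
From (\ref{eqn:CS}),
$$
\tfrac12\langle Gd,d\rangle\le\re\sum_kF(x_k)\overline{d_k}
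\le\cE(F)^{1/2}\langle Gd,d\rangle^{1/2},
$$
so that $\langle Gd,d\rangle\le4\cE(F)$.
For real $\zeta=\eta$, the function
$$
e^{\eta x}u(x)=\sum_kd_ke^{\eta(x-x_k)}g(x-x_k)
$$
is bounded, and its Fourier transform is $\widehat d(\xi)/P(\xi+i\eta)$.
In the same way, with $g$ replaced by the Gaussian $q(D)g$, the Fourier
transform of $e^{\eta x}U$ is $\widehat d(\xi)/q(\xi+i\eta)$. Therefore
$$
\|e^{\eta x}U\|_2^2=e^{N\eta^2/2}\langle Gd,d\rangle\le C\cE(F),
$$
and (\ref{eqn:F}) finishes the proof. \qed

\subsection{Comparison with the Lagrange functions}

\begin{thm}\label{thm:point}
Let $X$ be admissible. In both schemes, there are $c,C>0$ such that the
inequalities (\ref{eqn:main}) hold for all $N\ge\max\{6,2\Delta\}$,
$j\in\Z$ and $x\in\R$.
\end{thm}
\noindent{\it Proof.} \,
Fix a real $|\eta|\le\eta_0/2$ and put $v=e^{\eta x}u$. We shall show that
\begin{equation}
|v(x)-\Phi_j(x)|\le\frac{C|S(x)|}{N|S'(0)|}=C\frac{|x|}{N}|\Phi_j(x)|,
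\quad x\in\R .
\label{eqn:goal}
\end{equation}
The choice $\eta=0$ then gives the first inequality in (\ref{eqn:main}).
The choices $\eta=\pm\eta_0/2$ give the second, with $c=\varepsilon/4$.

{\it Step 1: the two outer waves.}
Fix a smooth function $\chi$ with $\chi(s)=0$ for $s\le-1$ and
$\chi(s)=1$ for $s\ge0$. Decompose $v=v_0+v_++v_-$, where
$$
\widehat{v_\pm}(\xi)=\chi(N(\pm\xi-1))\,\widehat v(\xi).
$$
Then $v_0\in\PW^2_1$. Write $v_\pm(y)=e^{\pm iy}h_\pm(y)$. We claim that
\begin{equation}
|h_\pm(y)|+N|h_\pm'(y)|\le\frac{C\mu}{N}\Big(1+\frac{|y|}{N}\Big)^{-4}.
\label{eqn:amp}
\end{equation}
The two signs are treated alike, so we take the upper one. Put
$$
\kappa(s)=\frac{\chi(s)}{q(1+s/N+i\eta)} .
$$
Let $s\ge-1$ and $0\le l\le4$. For splines,
$|\kappa^{(l)}(s)|\le C(1+s/N)^{-N/2}$. For Gaussians,
$|\kappa^{(l)}(s)|\le C(2+s)^4e^{-s/2}$.
As $N\ge6$, both bounds are at most $C(2+s)^{-3}$.
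Four integrations by parts show that the inverse Fourier transform $K$
of $\kappa$ satisfies $|K(t)|+|K'(t)|\le C(1+|t|)^{-4}$.
By the last assertion of Proposition \ref{prop:energy},
$$
h_+(y)=\frac1N\int K\Big(\frac{y-t}{N}\Big)e^{-it}e^{\eta t}U(t)\,dt .
$$
The Cauchy--Schwarz inequality bounds the left side of (\ref{eqn:amp}) by
$$
\frac CN\,\|e^{\eta_0|t|}U\|_2
\left(\int\Big(1+\frac{|y-t|}{N}\Big)^{-8}e^{-\varepsilon|t|/N}dt\right)^{1/2}.
$$
The integral is at most $CN(1+|y|/N)^{-8}$, so (\ref{eqn:energy}) proves
the claim.

{\it Step 2: Lagrange interpolation of the waves.}
The function $v$ decays exponentially, and hence $v_0(y)=O(|y|^{-4})$.
Apply (S2) to $v_0$ and use $v(x_k)=\delta_{jk}$. This gives
\begin{equation}
v(x)-\Phi_j(x)=\sum_\pm\Big\{v_\pm(x)-\sum_kv_\pm(x_k)\Phi_k(x)\Big\}.
\label{eqn:split}
\end{equation}
The series converge absolutely by (\ref{eqn:amp}) and
Lemma \ref{lem:blocks}.

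Fix a Schwartz function $\psi$ with spectrum in $[-1,0]$ and $\psi(0)=1$.
For given $x$, the function
$$
f_\pm(y)=h_\pm(x)\,e^{\pm iy}\,\psi\big(\pm(y-x)/N\big)
$$
belongs to $\cS_1$, and $f_\pm(x)=v_\pm(x)$.
By (S2), the expression in braces in (\ref{eqn:split}) equals
$\sum_k(f_\pm(x_k)-v_\pm(x_k))\Phi_k(x)$. Furthermore,
\begin{equation}
|f_\pm(y)-v_\pm(y)|\le\frac{C\mu}{N^2}\,|x-y|\Big(1+\frac{|y|}{N}\Big)^{-4},
\quad y\in\R .
\label{eqn:Lip}
\end{equation}
For $|x-y|\le N$, this follows from (\ref{eqn:amp}) and the mean value
theorem. For $|x-y|>N$, bound the two functions separately and use
$(1+|x|/N)(1+|x-y|/N)\ge1+|y|/N$.

The factor $|x-y|$ in (\ref{eqn:Lip}) cancels the denominator of $\Phi_k$.
By Lemma \ref{lem:blocks},
$$
|v(x)-\Phi_j(x)|\le\frac{C\mu|S(x)|}{N^2}\sum_n\frac{\beta_n}{(1+|n|)^4}
\le\frac{C\mu\beta_0|S(x)|}{N^2}.
$$
By the definition of $\mu$, this is (\ref{eqn:goal}). \qed

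\section{Stability in $L^p$}\label{sec:Lp}

\begin{thm}\label{thm:Lp}
Let $X$ satisfy (\ref{eqn:X}) and let $1<p<\infty$.
For either scheme, the following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $\limsup_{N\to\infty}\|I_N\|_p<\infty$.
\item[{\rm (b)}] $\liminf_{N\to\infty}\|I_N\|_p<\infty$.
\item[{\rm (c)}] $X$ is a complete interpolating sequence for
$\PW^p_\sigma$ for some $\sigma>0$.
\end{itemize}
When they hold, for every $f\in\PW^p_\sigma$ the interpolants
$\sum_jf(x_j)L^N_j$ converge to $f$ in $L^p(\R)$ and uniformly on $\R$
as $N\to\infty$.
\end{thm}

It is clear that (a) implies (b). The remaining assertions are proved in
the next two subsections.

\subsection{Sufficiency and convergence}

Assume (c), and dilate so that $\sigma=1$.
Theorem \ref{thm:point} applies by Lemma \ref{lem:CIS}. Write
$$
L^N_j(x)=e^{-(x-x_j)^2/N^2}\Phi_j(x)+r_j(x).
$$
We use the first inequality of (\ref{eqn:main}) for $|x-x_j|\le N$ and
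the second for $|x-x_j|>N$, and obtain
\begin{equation}
|r_j(x)|\le\frac{C|S(x)|}{N|S'(x_j)|}\,e^{-c|x-x_j|/N}.
\label{eqn:rem}
\end{equation}
Let $a$ be finitely supported, and let $\nu$ be the centered normal law
with variance $2$. Then
$$
\sum_ja_je^{-(x-x_j)^2/N^2}\Phi_j(x)
=\int e^{i\tau x/N}\sum_ja_je^{-i\tau x_j/N}\Phi_j(x)\,\nu(d\tau).
$$
By (c) and Minkowski's inequality, this function has $L^p$-norm at most
$C\|a\|_p$.
For blocks of length $N$, H\"older's inequality together with
(\ref{eqn:rem}) and (\ref{eqn:Ap}) gives
\begin{eqnarray*}
\Big\|\sum_ja_jr_j\Big\|_{L^p(Q_n)}
&\le&\frac CN\sum_ke^{-c|n-k|}A_nB_k\|a\|_{\ell^p(X\cap Q_k)}\\
&\le&C\sum_k(1+|n-k|)e^{-c|n-k|}\|a\|_{\ell^p(X\cap Q_k)} .
\end{eqnarray*}
Young's convolution inequality now proves (a).

Next, (c) and (\ref{eqn:PP}) imply by duality that
$\sup_x\sum_j|\Phi_j(x)|^{p'}<\infty$.
Since $|L^N_j|\le C|\Phi_j|$, the series $\sum_ja_jL^N_j$ converges
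absolutely for $a\in\ell^p$. For large $N$, it defines operators which
are uniformly bounded from $\ell^p$ to both $L^p$ and $L^\infty$.
For fixed $j$, (\ref{eqn:main}) gives
$$
|L^N_j(x)-\Phi_j(x)|\le C\min\{1,|x-x_j|/N\}\,|\Phi_j(x)| .
$$
As $\Phi_j$ belongs to $L^p$ and vanishes at infinity,
$L^N_j\to\Phi_j$ in both norms.
Finitely supported sequences are dense in $\ell^p$, and the convergence
statement follows. \qed

\subsection{Necessity}

Assume that $\|I_N\|_p\le M$ along a sequence $N\to\infty$, and
restrict $N$ to this sequence.
By the continuity of $I_N:\ell^2\to L^2$ and Fatou's lemma,
$\|I_Na\|_p\le M\|a\|_p$ for all $a\in\ell^2\cap\ell^p$.

\begin{lem}\label{lem:weak}
Let $F\in\cS_s$ and $a=F|_X$. The sequence $u_N=I_Na$ has weak limit
points in $L^p$. Every such point $u$ satisfies
$$
u\in\PW^p_s,\qquad u|_X=a,\qquad\|u\|_p\le M\|a\|_p .
$$
\end{lem}
\noindent{\it Proof.} \,
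Existence and the norm bound follow from reflexivity.
For $s'>s$, (\ref{eqn:min}) gives
$$
\int_{|\xi|\ge s'}(1+\xi^2)|\widehat{u_N}|^2d\xi
\le\sup_{|\xi|\ge s'}\frac{(1+\xi^2)P(s)}{P(\xi)}
\int|\widehat F|^2d\xi\longrightarrow0 .
$$
Hence $u$ has spectrum in $[-s,s]$.
Choose a Schwartz function $\omega$ with $\widehat\omega=1$ on $[-s',s']$.
The same estimate shows that $u_N-\omega*u_N\to0$ uniformly.
Along the weakly convergent subsequence, $\omega*u_N\to\omega*u=u$
pointwise. Thus $u|_X=a$. \qed
\vskip 0.3cm

Define
$$
\sigma=\inf\{s>0:\mbox{some nonzero $h\in\PW^p_s$ vanishes on $X$}\}.
$$
This number is finite. Indeed, for $y\notin X$, the inequalities
(\ref{eqn:Ingham}) for $X\cup\{y\}$ provide a band-limited $L^2$ function
equal to $1$ at $y$ and to $0$ on $X$. Its product with a suitable
element of $\cS_1$ is nonzero and lies in $L^p$.

Let $s>\sigma$, and choose a nonzero $h\in\PW^p_{s_1}$, $s_1<s$,
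vanishing on $X$.
Divide $h$ by the largest power of $x-x_j$ which leaves it entire, and
multiply by an element of $\cS_{s-s_1}$ which does not vanish at $x_j$.
The result is an element of $\cS_s$ vanishing at every node except $x_j$.
So each finitely supported $a$ is the restriction of an element of
$\cS_s$, for every $s>\sigma$.
The sequence $I_Na$ does not depend on the choice of this element.
By Lemma \ref{lem:weak}, $a$ has an interpolant in $\PW^p_\sigma$ of norm
at most $M\|a\|_p$. In particular, $\sigma>0$.
Every element of $\ell^p$ is a sum of finitely supported sequences with
summable norms. Hence the restriction map $\PW^p_\sigma\to\ell^p$ is onto.

Now let $s<\sigma$ and $F\in\cS_s$, and take $u$ from Lemma \ref{lem:weak}.
Then $u-F\in\PW^p_s$ vanishes on $X$, so $u=F$. Consequently,
$$
\|F\|_p\le M\|F|_X\|_p .
$$
Such functions $F$ are dense in $\PW^p_\sigma$. To see this, approximate
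$f$ by $f(tx)\varphi(\gamma x)$, where $\varphi\in\cS_1$, $\varphi(0)=1$,
$t\uparrow1$ and $0<\gamma<(1-t)\sigma$.
By (\ref{eqn:PP}), the last inequality extends to $\PW^p_\sigma$.
This proves (c), and with it Theorem \ref{thm:Lp}. \qed

\section{Lebesgue Constants}\label{sec:Leb}
\subsection{Truncated Lagrange sums}

For an admissible sequence, put
$$
\widetilde\lambda_N(x)=\sum_{|x_j-x|\le N}|\Phi_j(x)|,\qquad
\rho_N(x)=\frac{|S(x)|}{N}\sum_{|x_j-x|\le N}\frac1{|S'(x_j)|}.
$$
Note that $\rho_N\le\widetilde\lambda_N$.

\begin{thm}\label{thm:Leb}
Let $X$ be admissible. In both schemes, for all sufficiently large $N$
and uniformly in $x\in\R$,
$$
|\lambda_N(x)-\widetilde\lambda_N(x)|\le C\rho_N(x),\qquad
\lambda_N(x)\asymp\widetilde\lambda_N(x).
$$
\end{thm}
\noindent{\it Proof.} \,
Use the blocks of length $N$ centered at $x$.
By (\ref{eqn:main}) and Lemma \ref{lem:blocks},
$$
|\lambda_N(x)-\widetilde\lambda_N(x)|
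\le\frac{C|S(x)|}{N}\sum_ne^{-c|n|}\beta_n
\le\frac{C|S(x)|\beta_0}{N}\le C\rho_N(x).
$$
This proves the first assertion and the upper bound in the second.
By (\ref{eqn:main}), there is $\gamma\in(0,1)$ such that
$|L^N_j(x)|\ge|\Phi_j(x)|/2$ for $|x-x_j|\le\gamma N$.
Thus $\lambda_N\ge\widetilde\lambda_{\gamma N}/2$.
Lemma \ref{lem:blocks} with $\ell=\gamma N$ gives
$\rho_N\le C\rho_{\gamma N}$. Hence
$$
\widetilde\lambda_N\le\widetilde\lambda_{\gamma N}+\rho_N/\gamma
\le C\widetilde\lambda_{\gamma N}\le C\lambda_N . \quad\qed
$$

\noindent{\bf Remark 1.} \,
If $S$ is bounded on $\R$ and $\inf_j|S'(x_j)|>0$, then $\rho_N$ is bounded
and $\lambda_N=\widetilde\lambda_N+O(1)$.
For $X=\pi\Z$ and $S(z)=\sin z$, this gives
$\Lambda_N=(2/\pi)\log N+O(1)$, in agreement with \cite{Ric75,RS99a}.

\subsection{Perturbed lattices}

\begin{thm}\label{thm:lattice}
Let $0<\delta<1/2$ and $x_j=\pi(j+\theta_j)$ with $|\theta_j|\le\delta$.
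Then $X$ is admissible, and in both schemes $\Lambda_N\le CN^{2\delta}$ for
all sufficiently large $N$.
If $\theta_j=\delta\,{\rm sgn}\,j$, then $\Lambda_N\asymp N^{2\delta}$.
\end{thm}
\noindent{\it Proof.} \,
We use a representation of the weight of Helson--Szeg\H{o} type
\cite{HS60}. Let $\theta(t)=\theta_j$ for $|t-\pi j|<\pi/2$, and put
$$
S(z)=(z-x_0)\prod_{j\ge1}\Big(1-\frac z{x_j}\Big)\Big(1-\frac z{x_{-j}}\Big),
$$
$$
\Theta(z)=\int\theta(t)\Big(\frac1{t-z}-\frac t{1+t^2}\Big)dt,
\quad\im z>0 .
$$
Let $\im z\ge2$ and $j\ne0$. Both $\log|(1-z/x_j)/(1-z/\pi j)|$ and the
contribution of $|t-\pi j|<\pi/2$ to $\re\Theta(z)$ are equal to
$$
\re\frac{\pi\theta_j}{\pi j-z}-\frac{\theta_j}{j}
+O\big(|\pi j-z|^{-2}+j^{-2}\big).
$$
The errors have a bounded sum, and the terms with $j=0$ are bounded.
Comparison with the sine product gives
\begin{equation}
|S(z)|\asymp e^{\im z}|e^{\Theta(z)}|,\quad\im z\ge2 .
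\label{eqn:SH}
\end{equation}
Put $V(x)=|e^{\Theta(x+2i)}|$. For $z=x+iy$ with $|y|\le2$, separation of
the nodes gives
$$
\left|\frac{S(x+2i)}{S(z)}\right|^2
=\prod_j\frac{(x-x_j)^2+4}{(x-x_j)^2+y^2}\asymp\frac1{\dist(z,X)^2}.
$$
Therefore
\begin{equation}
|S(z)|\asymp\dist(z,X)V(x)\quad(|y|\le2),\qquad|S'(x_j)|\asymp V(x_j).
\label{eqn:SV}
\end{equation}

From the integral defining $\Theta$ we have, for $y>0$,
\begin{equation}
|\im\Theta(z)|\le\pi\delta,\qquad|\Theta'(z)|\le\frac{\pi\delta}{y},\qquad
|\partial_y\re\Theta(z)|
\le\delta\int\frac{2y|t|\,dt}{(t^2+y^2)^2}=\frac{2\delta}{y}.
\label{eqn:Theta}
\end{equation}
Since $\pi\delta<\pi/2$, the functions $\re e^{\pm\Theta}$ are positive,
harmonic and comparable to $|e^{\pm\Theta}|$.
Harnack's inequality gives $|e^{\pm\Theta(z)}|\le C|z|^2$ for $\im z\ge2$.
Together with (\ref{eqn:SH}), (\ref{eqn:SV}) and $|S(\bar z)|=|S(z)|$,
this proves (S1).
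It also gives $|S(z)|\ge c|z|^{-2}e^{|\im z|}$ on the squares with
vertices $\pi(n+1/2)(\pm1\pm i)$, $n\ge1$.
A function $f$ as in (S2) satisfies $|f(z)|\le C_f|z|^{-4}e^{|\im z|}$,
by the Phragm\'en--Lindel\"of principle applied to $z^4f(z)$.
The integrals of $f(z)/(S(z)(z-x))$ over these squares thus tend to zero,
and the residue theorem proves (S2).

A positive harmonic function dominates the Poisson integral of its values
on a horizontal line. By (\ref{eqn:Theta}), $V$ changes by at most a
constant factor on a unit interval. Hence, for $\ell\ge1$,
\begin{equation}
\int_{|t-x|\le\ell}V(t)^{\pm1}dt+\sum_{|x_j-x|\le\ell}V(x_j)^{\pm1}
\le C\ell\,|e^{\pm\Theta(x+(\ell+2)i)}| .
\label{eqn:avg}
\end{equation}
Multiplying the two inequalities and using (\ref{eqn:SV}), we obtain (S3).

It remains to estimate $\widetilde\lambda_N(x)$.
By (\ref{eqn:SV}), the nodes within distance $1$ of $x$ contribute $O(1)$.
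By (\ref{eqn:avg}) and the last inequality of (\ref{eqn:Theta}), the nodes
with $\ell/2<|x_j-x|\le\ell$ contribute at most
$$
C\,|e^{\Theta(x+2i)-\Theta(x+(\ell+2)i)}|\le C\ell^{2\delta}.
$$
Summing over dyadic $\ell\le2N$ and applying Theorem \ref{thm:Leb},
we get $\Lambda_N\le CN^{2\delta}$.

If $\theta_j=\delta\,{\rm sgn}\,j$, then
$\re\Theta(z)=-2\delta\log|z|+O(1)$ for $\im z\ge2$.
Thus $V(x)\asymp(1+|x|)^{-2\delta}$, and
$$
\widetilde\lambda_N(\pi/2)\ge c\sum_{1\le j\le cN}j^{2\delta-1}
\ge cN^{2\delta}.
$$
Theorem \ref{thm:Leb} gives the lower bound for $\Lambda_N$. \qed

\vskip 0.3cm
\noindent{\bf Remark 2.} \,
In the last example, $|S(x)|/\dist(x,X)\asymp(1+|x|)^{-2\delta}$.
The $p$-th power of this weight satisfies $A_p$ exactly when $2\delta p<1$.
By Theorem \ref{thm:Lp} and the criterion of \cite{LS97}, both schemes are
stable in $L^p$ precisely for $1<p<1/(2\delta)$.
For $1/4\le\delta<1/2$ they are therefore unstable in $L^2$, although they
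converge in $L^p$ for $p$ near $1$.

\end{document}
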